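\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\e\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Prob}{\mathcal P}
\newcommand{\sfa}{\mathsf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\wsto}{\stackrel*\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{From Diffusion to Reaction in an Arbitrary Energy Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fokker--Planck equation with potential $H/\e$ in the limit
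$\e\to0$ of large activation energy. For a symmetric double well on an
interval, Arnrich, Mielke, Peletier, Savar\'e, and Veneroni proved that the
dissipation functional of the Wasserstein gradient flow Gamma-converges, along
curves of bounded energy, to that of a two-state reaction.

We prove compactness and Gamma-convergence for every continuous potential on a
bounded Lipschitz domain of any dimension, on every exponentially long time
scale, and with no bound on the energy. Along a subsequence, both the
dissipation and the action converge to the functionals of a finite, possibly
irreversible, Markov chain. The dissipation converges without extraction of a
subsequence if and only if the Fisher information does. We verify this for
Morse potentials and compute the limit.

The first step is to find the states of the chain. They are the vertices of a
simplex formed by the slow eigenfunctions. The second step replaces the
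one-dimensional rescaling of space: two inequalities between the states at two
different times give the lower bounds, and products of a forward and a backward
solution give the recovery sequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kramers~\cite{Kra40} described a chemical reaction as the escape of a Brownian
particle from one well of a potential into another. When the barriers are high,
the Fokker--Planck equation of the particle should reduce to finitely many rate
equations. Building on~\cite{PSV10}, Arnrich, Mielke, Peletier, Savar\'e, and
Veneroni~\cite{AMPSV12} showed that this reduction holds at the level of the
Wasserstein gradient-flow structure. For a symmetric double well on an interval
they proved compactness and Gamma-convergence of the dissipation functional,
along curves of bounded energy.

Their limit was later recognized as a gradient structure of cosh
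type~\cite{LMPR17}. Peletier and Schlichting~\cite{PS23} added tilts and
diffusion in physical space, and Peletier and Schlottke~\cite{PS22} treated two
wells of different depth. In all these works there are two wells and a
one-dimensional reaction coordinate, in which the transition layer can be
stretched by a change of variable. In several dimensions the limit has been
studied for Morse potentials, at the level of
solutions~\cite{ET16,MZ18,ST20,LLS} and of the Fisher
information~\cite{DM17,LLM25}. This leaves the question: \emph{For which
energy landscapes does the Wasserstein gradient flow Gamma-converge to a
reaction system?}

We show that, up to subsequences, every continuous landscape has this property.
The potential may have infinitely many local minima, continua of minima, or
degenerate passes at which several valleys meet, and the wells may lie at
different heights.

\subsection{Kramers' problem in several dimensions}

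Let $\Xi\subset\R^d$, $d\ge1$, be the closure of a bounded connected Lipschitz
domain. We study
\begin{equation}\label{eq:FP}
\partial_t\rho_\e=\tau_\e\Div\Bigl(\nabla\rho_\e+\frac1\e\rho_\e\nabla H_\e\Bigr)
\end{equation}
with no-flux boundary conditions, in the space $\Prob(\Xi)$ of probability
measures. Our only assumptions are
\begin{equation}\label{eq:ass}
H_\e\in C(\Xi),\qquad H_\e\to H\ \text{ uniformly},\qquad
\liminf_{\e\to0}\e\log\tau_\e>0.
\end{equation}
The invariant measure is $\gamma_\e=Z_\e^{-1}\rme^{-H_\e/\e}\dd x\in\Prob(\Xi)$.
As $H_\e$ need not be differentiable, we read~\eqref{eq:FP} as an equation for
the density $u=\mathrm d\rho/\mathrm d\gamma_\e$:
\begin{equation}\label{eq:form}
\int_\Xi w\,\partial_tu\dd\gamma_\e=-\sfa_\e(u,w)\quad\text{for all }w\in H^1(\Xi),
\qquad \sfa_\e(u,w):=\tau_\e\int_\Xi\nabla u\cdot\nabla w\dd\gamma_\e .
\end{equation}

\subsection{The Wasserstein gradient-flow structure}

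The energy and the Fisher information of $\rho=u\gamma_\e$ are
\[
\E_\e(\rho):=\int_\Xi u\log u\dd\gamma_\e,\qquad
\F_\e(\rho):=2\sfa_\e(\sqrt u,\sqrt u),
\]
with the value $+\infty$ where these are not defined. Fix $T>0$. We call a pair
$(\rho,v)$ \emph{admissible} if $\rho:[0,T]\to\Prob(\Xi)$ is weakly continuous,
$\int_0^T\F_\e(\rho)\dd t<\infty$, $v\in L^2(\rho\dd t;\R^d)$, and
$\partial_t\rho+\Div(\rho v)=0$ in $\mathcal D'((0,T)\times\R^d)$. Its
dissipation and its action on $(s,t)$ are
\begin{align}
\J_\e(\rho,v;s,t)&:=\int_s^t\!\!\int_\Xi\Bigl(\frac{|v|^2}{2\tau_\e}
 +\frac{\tau_\e}2\Bigl|\frac{\nabla u}u\Bigr|^2\Bigr)\dd\rho\dd r,\label{eq:Je}\\
\A_\e(\rho,v;s,t)&:=\int_s^t\!\!\int_\Xi\frac1{2\tau_\e}
 \Bigl|v+\tau_\e\frac{\nabla u}u\Bigr|^2\dd\rho\dd r.\label{eq:Ae}
\end{align}
We write $\J_\e(\rho)$ and $\A_\e(\rho)$ for the infima over $v$ with
$(s,t)=(0,T)$, where $\inf\emptyset=+\infty$. Then $\A_\e\le2\J_\e$, and the
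zeros of $\A_\e$ solve~\eqref{eq:FP}. Whenever the chain rule for $\E_\e$ is
available, for instance for convex $\Xi$ and smooth $H_\e$~\cite{AGS08},
expanding the square gives the form used in~\cite{AMPSV12},
\[
\A_\e(\rho)=\E_\e(\rho(T))-\E_\e(\rho(0))+\J_\e(\rho).
\]
If mass sits in a well that is not a global minimum, the energies diverge, and
the limit of one functional does not determine that of the other. We therefore
treat both.

\subsection{Main results}

The limit is described by probability measures $\pi_1,\dots,\pi_n$ with
disjoint supports, the \emph{wells}, and by a \emph{generator} $Q$, that is, an
$n\times n$ matrix with zero row sums and $Q_{ij}\ge0$ for $i\ne j$. Let
$\Delta\subset\R^n$ be the set of probability vectors. For $m\in\Delta$ set
\[
c^\A_{ij}(m):=m_iQ_{ij},\qquad c^\J_{ij}(m):=\sqrt{m_iQ_{ij}\,m_jQ_{ji}},
\]
and, with either superscript,
\begin{equation}\label{eq:M}
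M(m,w):=2\sup_{\zeta\in\R^n}\Bigl\{\zeta\cdot w-\sum_{i\ne j}
\bigl(c_{ij}(m)\,\rme^{\zeta_j-\zeta_i}-m_iQ_{ij}\bigr)\Bigr\},\qquad w\in\R^n.
\end{equation}
If $\rho(t)=\sum_im_i(t)\pi_i$ for a.e.\ $t$, with $m\in AC([0,T];\Delta)$, we define
\begin{equation}\label{eq:limits}
\A_0(\rho):=\int_0^TM^\A(m,\dot m)\dd t,\qquad
\J_0(\rho):=\int_0^TM^\J(m,\dot m)\dd t.
\end{equation}
On all other curves both functionals are $+\infty$. We write $\rho_\e\to\rho_0$
if $\rho_\e(t)\dd t\wsto\rho_0(t)\dd t$ as measures on $[0,T]\times\Xi$, and
$\|\sigma\|=|\sigma|(\Xi)$ for the total variation norm.

\begin{theorem}\label{th:main}
Assume~\eqref{eq:ass}. Every sequence $\e\to0$ has a subsequence for which
there exist $n\ge1$, a generator $Q$, and disjoint relatively open sets
$U_1,\dots,U_n\subset\Xi$, such that $\pi_i^\e:=\gamma_\e(\,\cdot\,|U_i)$
converges weakly to a measure $\pi_i$ supported in $U_i$, and the following
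hold for every $T>0$.
\begin{enumerate}
\item \emph{Compactness.} If $\A_\e(\rho_\e)$ or $\J_\e(\rho_\e)$ is bounded,
then there is $m\in AC([0,T];\Delta)$ such that, along a further subsequence,
$\int_0^T\|\rho_\e(t)-\sum_im_i(t)\pi_i^\e\|\dd t\to0$.
\item \emph{Lower bound.} If $\rho_\e\to\rho_0$, then
\[
\J_0(\rho_0)\le\liminf_{\e\to0}\J_\e(\rho_\e)\quad\text{and}\quad
\A_0(\rho_0)\le\liminf_{\e\to0}\A_\e(\rho_\e).
\]
\item \emph{Recovery sequence.} If $\J_0(\rho_0)<\infty$, there are
$\rho_\e\to\rho_0$ with $\J_\e(\rho_\e)\to\J_0(\rho_0)$. The same is true
with $\A$ in place of $\J$.
\end{enumerate}
\end{theorem}

This is the combination of Theorems~\ref{th:wells}, \ref{th:compact},
\ref{th:lower}, and~\ref{th:recovery}, which also deal with initial data and
with the energies. At this level of generality subsequences cannot be avoided,
since~\eqref{eq:ass} allows $\tau_\e$ to oscillate.

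Two further results identify the limit. Theorem~\ref{th:fisher} states that the
whole family $\J_\e$ Gamma-converges if and only if the static functionals
$\F_\e$ do. Theorem~\ref{th:morse} shows that this is the case for Morse
potentials on all time scales $\tau_\e=\e\,\rme^{h/\e}$, $h>0$, and gives the
limit in terms of the Hessians at minima and saddles. The Gamma-convergence
theorem of~\cite{AMPSV12} is a special case (Remark~\ref{rem:source}).

\subsection{The structure of $\A_0$ and $\J_0$}

We have $M^\A\ge0$, with equality if and only if $\zeta=0$ is optimal
in~\eqref{eq:M}. Hence $\A_0$ vanishes exactly on the solutions of the rate
equations
\[
\dot m_i=\sum_{j\ne i}(m_jQ_{ji}-m_iQ_{ij}).
\]
The functional $\J_0$ depends on $Q$ only through the symmetric matrix
\begin{equation}\label{eq:Qhat}
\hat Q_{ij}:=\sqrt{Q_{ij}Q_{ji}}\quad(i\ne j),\qquad \hat Q_{ii}:=Q_{ii}.
\end{equation}
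Since $c^\J$ is symmetric, $M^\J(m,w)=R(m,w)+\F_0(m)$, where $R(m,\cdot)$ is the
Legendre transform of
\[
R^*(m,\eta):=4\sum_{i<j}\hat Q_{ij}\sqrt{m_im_j}\,
\Bigl(\cosh\frac{\eta_j-\eta_i}2-1\Bigr),
\]
and
\begin{equation}\label{eq:F0}
\F_0(m):=\sum_{i\ne j}\bigl(\sqrt{m_iQ_{ij}}-\sqrt{m_jQ_{ji}}\bigr)^2
=-2\sum_{i,j}\hat Q_{ij}\sqrt{m_im_j}.
\end{equation}

\subsection{Recovering a gradient flow}

We shall see that the limits $g_i:=\lim\gamma_\e(U_i)$ satisfy $\sum_ig_i=1$ and
$g_iQ_{ij}=g_jQ_{ji}$. The limit energy is $\E_0(m):=\sum_im_i\log(m_i/g_i)$.
If all $g_i$ and $m_i$ are positive, then $\F_0(m)=R^*(m,-\mathrm D\E_0(m))$,
so that $\J_0$ is the dissipation of the cosh gradient structure
of~\cite{LMPR17}. If some $g_i$ vanish, there can be one-way reactions,
$Q_{ij}>0=Q_{ji}$. Such a reaction can carry mass at finite action, but not at
finite dissipation.

\subsection{Basic tools and main ideas}

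We use the following known ideas.
\begin{itemize}
\item A cluster of small eigenvalues signals metastable states~\cite{Dav82},
and the slow eigenfunctions map the state space to an approximate
simplex~\cite{GS06}.
\item The action is dual to the nonlinear semigroup $f\mapsto\log S_t\rme^f$,
where $S_t$ is the solution operator of~\eqref{eq:form}~\cite{FK06}.
Kraaij~\cite{Kra19} derives Gamma-convergence on path space from the
convergence of such semigroups.
\item Optimal curves are products of a forward and a backward solution, as in
Schr\"odinger's problem~\cite{Leo14}.
\item Convexity reduces the recovery sequence to smooth positive curves, as
in~\cite{AMPSV12}.
\end{itemize}
Three further points make the general result possible.
\begin{itemize}
\item The simplex is obtained by compactness alone, with no analysis of
saddles. The errors are controlled in total variation, uniformly in the
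starting point, so that wells of exponentially small equilibrium mass are not
lost.
\item The dissipation satisfies an inequality, \eqref{eq:twoJ} below, in which
only the $L^2$-semigroup and $\sqrt u$ appear. The divergent energies have
cancelled in it.
\item We insert in the forward and backward equations a common potential that
is constant on each well. The product then solves the continuity equation
exactly and follows any prescribed regular curve, and its cost can be computed
without knowledge of the transition layers.
\end{itemize}

\subsection{Structure of the paper}

Section~\ref{sec:wells} constructs the wells and the generator.
Sections~\ref{sec:compact} and~\ref{sec:lower} contain the compactness and the
lower bound. The properties of $M$ proved in Section~\ref{sec:M} lead to the
recovery sequence in Section~\ref{sec:recovery}. In Section~\ref{sec:rates} we
compute the rates. Sections~\ref{sec:particles}--\ref{sec:comparison} interpret
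the results and relate them to earlier work.

\medskip
\begin{center}
\textbf{Summary of notation}\\[2mm]
\small
\begin{tabular}{lll}
$\sfa_\e$, $L_\e$, $S_t$ & Dirichlet form, its generator and semigroup & \eqref{eq:form}, Section~\ref{sec:defs}\\
$\J_\e$, $\A_\e$ & dissipation and action & \eqref{eq:Je}, \eqref{eq:Ae}\\
$\J_0$, $\A_0$, $M$ & their limits and the integrands & \eqref{eq:limits}, \eqref{eq:M}\\
$W_i$, $U_i$ & support of $\pi_i$ and a neighbourhood of it & Theorem~\ref{th:wells}\\
$\pi_i^\e$, $e_i$ & local equilibrium and the square root of its density & Theorem~\ref{th:wells}\\
$\chi_i$ & partition of unity adapted to the wells & Theorem~\ref{th:wells}\\
$P_t$, $\hat P_t$ & $\rme^{tQ}$ and $\rme^{t\hat Q}$ & \eqref{eq:Qhat}
\end{tabular}
\end{center}

\section{Finding the wells}\label{sec:wells}

\subsection{Definitions}\label{sec:defs}

Unless Lebesgue measure is indicated, $L^p$ and $\langle\cdot,\cdot\rangle$
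refer to $\gamma_\e$. Open sets are open relative to $\Xi$. Let $L_\e$ be the
self-adjoint operator with $\sfa_\e(u,w)=-\langle L_\e u,w\rangle$, and let
$S_t=\rme^{tL_\e}$. This is a symmetric Markov semigroup, contractive on every
$L^p$. We write $\sigma(f)=\int f\dd\sigma$, and $\sigma S_t$ for the measure
$f\mapsto\sigma(S_tf)$. The eigenvalues of $-L_\e$ are
$0=\lambda_1<\lambda_2\le\cdots$.

The Lebesgue density of $\gamma_\e$ lies between $\rme^{-C/\e}$ and
$\rme^{C/\e}$, and $\tau_\e\ge1$ for small $\e$. Nash's inequality on $\Xi$
therefore gives
$\|f\|_2^{2+4/d}\le\rme^{C/\e}(\sfa_\e(f,f)+\|f\|_2^2)\|f\|_1^{4/d}$, and
by~\cite[\S2.4]{Dav89}
\begin{equation}\label{eq:nash}
\|S_t\|_{L^2\to L^\infty}\le\rme^{C/\e}\,t^{-d/4}\qquad(0<t\le1).
\end{equation}
Weak solutions of uniformly elliptic Neumann problems with bounded coefficients
and data on a Lipschitz domain are continuous up to the boundary~\cite{Nit11}.
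Thus the eigenfunctions belong to $C(\Xi)$, and by~\eqref{eq:nash} and the
eigenfunction expansion $S_t$ has a kernel that is continuous on
$(0,\infty)\times\Xi\times\Xi$.

A \emph{cell} is an open subset of $\Xi$ on which Poincar\'e's inequality holds
for Lebesgue measure. Every point of $\Xi$ lies in arbitrarily small cells.

\subsection{Reduction of the semigroup}

\begin{theorem}[The wells]\label{th:wells}
Assume~\eqref{eq:ass}. Every sequence $\e\to0$ has a subsequence for which
there exist disjoint open sets $U_1,\dots,U_n$, a generator $Q$, and continuous
functions $\chi_i=\chi_i^\e\ge0$ with $\sum_i\chi_i=1$, with the following
properties. Put
\[
\pi_i^\e:=\gamma_\e(\,\cdot\,|U_i),\qquad
e_i:=\gamma_\e(U_i)^{-1/2}\one_{U_i},\qquad
P_t:=\rme^{tQ},\qquad \hat P_t:=\rme^{t\hat Q},
\]
and let $0<\delta<T$ be arbitrary.
\begin{enumerate}
\item\label{w:supp} $\pi_i^\e\wsto\pi_i$, the set $W_i:=\supp\pi_i$ is contained
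in $U_i$ and consists of minimizers of $H|_{U_i}$, and $\chi_i\to1$ uniformly
on $U_i$.
\item\label{w:TV} Uniformly in $x\in\Xi$ and $t\in[\delta,T]$,
$\bigl\|\delta_xS_t-\sum_{i,j}\chi_i(x)P_t(i,j)\pi_j^\e\bigr\|\to0$.
\item\label{w:L2} Uniformly in $t\in[\delta,T]$,
$\bigl\|S_t-\sum_{i,j}\hat P_t(i,j)\,e_i\otimes e_j\bigr\|_{L^2\to L^2}\to0$.
\item\label{w:frames} Uniformly in $t\in[0,T]$, the three quantities
\[
\Bigl\|S_t\chi_j-\sum_iP_t(i,j)\chi_i\Bigr\|_\infty,\quad
\Bigl\|S_te_j-\sum_i\hat P_t(i,j)e_i\Bigr\|_2,\quad
\Bigl\|S_t(e_j^2)-\sum_iP_t(j,i)e_i^2\Bigr\|_1
\]
tend to zero.
\item\label{w:db} $\gamma_\e(U_i)\to g_i$, where $\sum_ig_i=1$ and
$g_iQ_{ij}=g_jQ_{ji}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $0<h<\liminf\e\log\tau_\e$. We pass to subsequences without relabelling.

\smallskip\noindent
\textbf{Step 1: Finitely many slow modes.} \emph{There is an $N$, independent of
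$\e$, such that the orthogonal projection $\Pi_N$ onto the span $X_\e$ of the
first $N$ eigenfunctions satisfies}
\[
r_\e(t):=\|S_t(I-\Pi_N)\|_{L^\infty\to L^\infty}\to0\qquad\text{for every }t\in(0,1].
\]
Cover $\Xi$ by cells $B_1,\dots,B_N$ with $\osc_{B_k}H<h/2$. If
$\int_{B_k}f\dd x=0$ for all $k$, then for small $\e$
\[
\int_\Xi f^2\dd\gamma_\e\le C\rme^{h/2\e}\sum_k\int_{B_k}|\nabla f|^2\dd\gamma_\e
\le C\rme^{-h/2\e}\sfa_\e(f,f).
\]
By the min-max principle $\lambda_{N+1}\ge c\,\rme^{h/2\e}$. With~\eqref{eq:nash}
we get $r_\e(t)\le\rme^{C/\e}(t/2)^{-d/4}\rme^{-t\lambda_{N+1}/2}\to0$.

\smallskip\noindent
\textbf{Step 2: Slow coordinates.} \emph{There are a continuous semigroup
$(Y_t)_{t\ge0}$ of $N\times N$ matrices, times $t_\e\downarrow0$, and uniformly
bounded continuous maps $\Phi_\e:\Xi\to\R^N$ with $Y_0\Phi_\e=\Phi_\e$, such
that}
\begin{gather}
\sup_{t\le T}\|S_t\Phi_\e-Y_t\Phi_\e\|_\infty\to0\qquad\text{for every }T,\label{eq:inter}\\
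\|\sigma S_{2t_\e}\|\le2|\sigma(\Phi_\e)|_1+o(1)\|\sigma\|\qquad
\text{uniformly over signed measures }\sigma.\label{eq:key}
\end{gather}
Here $Y_0$ is a projection, not necessarily the identity.

By Auerbach's lemma, $X_\e$ has a basis $f=(f_1,\dots,f_N)$ with
$\|f_k\|_\infty=1$ and $\max_k|\alpha_k|\le\|\alpha\cdot f\|_\infty$ for all
$\alpha\in\R^N$. Write $S_tf=Y^\e_tf$. Each entry of $Y_t^\e$ takes values in
$[-1,1]$ and is a linear combination of at most $N$ real exponentials. Its
derivative vanishes identically or has at most $N-1$ zeros, so its variation on
$(0,\infty)$ is at most $2N$. By Helly's theorem, $Y_t^\e\to Y_t$ for all $t>0$,
and $Y_0:=\lim_{t\downarrow0}Y_t$ exists. The identity
\[
Y_t^\e=\frac1\delta\int_0^\delta Y^\e_{t-s}Y^\e_s\dd s\qquad(t\ge\delta)
\]
shows that the convergence is locally uniform on $(0,\infty)$. Thus $Y$ is
continuous on $[0,\infty)$ and $Y_{t+s}=Y_tY_s$ for $s,t\ge0$.

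Let $t_\e\downarrow0$ so slowly that $r_\e(t_\e)\to0$ and
$\sup_{t_\e\le t\le1/t_\e}|Y_t^\e-Y_t|\to0$, and set $\Phi_\e:=Y_0f$. Uniformly in
$t\in[0,T]$,
\[
S_t\Phi_\e=Y_0Y_t^\e f=Y^\e_{t+t_\e}f+o(1)=Y_tf+o(1)=Y_t\Phi_\e+o(1),
\]
which is~\eqref{eq:inter}. If $\|w\|_\infty\le1$, then
$S_{t_\e}\Pi_Nw=\alpha\cdot f$ with $\max|\alpha_k|\le1+r_\e(t_\e)\le2$. Hence
$S_{2t_\e}w=\alpha\cdot Y^\e_{t_\e}f+o(1)=\alpha\cdot\Phi_\e+o(1)$, uniformly in
$x$ and $w$. This gives~\eqref{eq:key}.

\smallskip\noindent
\textbf{Step 3: The simplex.} \emph{Let $D$ be the Hausdorff limit of the sets
$\Phi_\e(\Xi)$. Its convex hull $\Sigma$ is a simplex with linearly independent
vertices $p_1,\dots,p_n$.}

Let $p_1,\dots,p_n$ be any distinct extreme points of $\Sigma$. They belong to
$D$, so there are points $x_i^\e$ with $\Phi_\e(x_i^\e)\to p_i$. Put
$\tilde\pi_i^\e:=\delta_{x_i^\e}S_{2t_\e}$. By~\eqref{eq:inter}, every limit
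point of the push-forwards $(\Phi_\e)_\#\tilde\pi_i^\e$ is a probability measure
on $D$ with barycentre $p_i$. Since $p_i$ is extreme,
\begin{equation}\label{eq:conc}
(\Phi_\e)_\#\tilde\pi_i^\e\wsto\delta_{p_i}.
\end{equation}
So the $\tilde\pi_i^\e$ concentrate on disjoint sets, and~\eqref{eq:key} yields
\[
\sum_i|\alpha_i|=\lim_{\e\to0}\Bigl\|\sum_i\alpha_i\tilde\pi_i^\e\Bigr\|
\le2\Bigl|\sum_i\alpha_ip_i\Bigr|_1\qquad\text{for all }\alpha\in\R^n.
\]
The extreme points are therefore linearly independent, and there are at most
$N$ of them. From now on $p_1,\dots,p_n$ are all of them.

\smallskip\noindent
\textbf{Step 4: The Markov chain.} \emph{There are $\chi_i$ and $Q$ for which the
first limit in~(\ref{w:frames}) holds, and~(\ref{w:TV}) holds with
$\tilde\pi_j^\e$ in place of $\pi_j^\e$.}

Let $\chi_i(x)$ be the barycentric coordinates of the point of $\Sigma$ nearest
to $\Phi_\e(x)$. Then $\Phi_\e=\sum_i\chi_ip_i+o(1)$ uniformly, and
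$\tilde\pi_i^\e(\chi_i)\to1$ by~\eqref{eq:conc}. As $S_t\Phi_\e(x)$ is an average
of values of $\Phi_\e$, \eqref{eq:inter} implies $Y_tp_i\in\Sigma$. Thus
$Y_tp_i=\sum_jP_t(i,j)p_j$ for a unique stochastic matrix $P_t$. These matrices
form a continuous semigroup, and $P_0=I$ because $Y_0p_i=p_i$. Hence
$P_t=\rme^{tQ}$ for a generator $Q$. Comparing the coefficients of $p_j$
in~\eqref{eq:inter} gives the first limit in~(\ref{w:frames}).

Taking $\sigma=\delta_x-\sum_j\chi_j(x)\delta_{x_j^\e}$ in~\eqref{eq:key}, we find
\begin{equation}\label{eq:short}
\sup_x\Bigl\|\delta_xS_{2t_\e}-\sum_j\chi_j(x)\tilde\pi_j^\e\Bigr\|\to0.
\end{equation}
For $t\ge2t_\e$ it follows that
$\delta_xS_t=\sum_j(S_{t-2t_\e}\chi_j)(x)\,\tilde\pi_j^\e+o(1)$, and the claim
follows.

\smallskip\noindent
\textbf{Step 5: Local equilibria.} \emph{If the Borel sets $\Omega^\e$ satisfy
$\inf_{\Omega^\e}\chi_i\to1$ and $\tilde\pi_i^\e(\Omega^\e)\to1$, then
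$\|\gamma_\e(\,\cdot\,|\Omega^\e)-\tilde\pi_i^\e\|\to0$.}

Let $\mu=\gamma_\e(\,\cdot\,|\Omega^\e)$, which is well defined since
$\tilde\pi_i^\e\ll\gamma_\e$. By~\eqref{eq:short},
$\|\mu S_{2t_\e}-\tilde\pi_i^\e\|\to0$, so $\mu S_{2t_\e}$ gives mass $1-o(1)$ to
$\Omega^\e$. By invariance of $\gamma_\e$ we have
$\mu S_{2t_\e}\le\gamma_\e/\gamma_\e(\Omega^\e)$, and the right-hand side equals
$\mu$ on $\Omega^\e$. Therefore $\|\mu S_{2t_\e}-\mu\|\to0$.

\smallskip\noindent
\textbf{Step 6: Fixed neighbourhoods.} \emph{Let $\tilde\pi_i^\e\wsto\pi_i$. Every
$x\in\supp\pi_i$ has a neighbourhood on which $\chi_i\to1$ uniformly.}

Let $\Omega:=\{\chi_i\ge1-\delta_\e\}$, where $\delta_\e\to0$ so slowly that
$\tilde\pi_i^\e(\Omega)\to1$. Choose $q>2$ with $H^1(\Xi)\subset L^q(\mathrm dx)$,
and $\eta>0$ with
\begin{equation}\label{eq:eta}
h-\eta>\eta\,q/(q-2).
\end{equation}
Let $B\ni x$ be a cell with $\osc_BH<\eta$, and let $B'\ni x$ be open with
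closure in $B$. Since $\pi_i(B')>0$, Step~5 shows that for small $\e$ the set
$B'$ meets $\Omega$ and $\gamma_\e(\Omega)\le C\gamma_\e(B)$.

Fix $t>0$ and set $w:=t^{-1}\int_0^tS_s\one_\Omega\dd s$. This function is
continuous, $0\le w\le1$, $|L_\e w|\le1/t$, and
$\sfa_\e(w,w)\le\gamma_\e(\Omega)/t$. By Step~4,
\begin{equation}\label{eq:wchi}
\limsup_{\e\to0}\|w-\chi_i\|_\infty\le t\max_j|Q_{jj}|.
\end{equation}
With $\bar w$ the Lebesgue mean of $w$ on $B$, and constants depending on $t$,
\begin{equation}\label{eq:small}
\int_B|w-\bar w|^2\dd x\le C\int_B|\nabla w|^2\dd x\le C\rme^{-(h-\eta)/\e}.
\end{equation}

We improve this to a uniform bound by De Giorgi's iteration. Fix $\kappa>0$.
Take open sets $B\supset B^0\supset B^1\supset\dots\supset B'$ and cut-off
functions $0\le\theta_k\le1$ that vanish outside $B^k$, equal $1$ on $B^{k+1}$,
and satisfy $|\nabla\theta_k|\le C2^k$. Put
$w_k:=(w-\bar w-\kappa(2-2^{-k}))_+\le1$, and let $\mu_k$ be the Lebesgue measure
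of $B^k\cap\{w_k>0\}$. We have
\[
\int|\nabla(\theta_kw_k)|^2\dd\gamma_\e
=-\frac1{\tau_\e}\int\theta_k^2w_kL_\e w\dd\gamma_\e+\int|\nabla\theta_k|^2w_k^2\dd\gamma_\e
\le C4^k\gamma_\e(B^k\cap\{w_k>0\}).
\]
Passing to Lebesgue measure costs a factor $\rme^{\eta/\e}$, and Sobolev's
inequality gives
\[
(\kappa2^{-k-1})^2\mu_{k+1}^{2/q}\le C4^k\rme^{\eta/\e}\mu_k .
\]
This recursion forces $\mu_k\to0$ provided that
$\mu_0\le c_\kappa\rme^{-\eta q/((q-2)\e)}$. By~\eqref{eq:small}
and~\eqref{eq:eta} this is the case for small $\e$, and so $w\le\bar w+2\kappa$
on $B'$. The same argument applies to $1-w$. Hence $\osc_{B'}w\to0$. As $B'$
does not depend on $t$, \eqref{eq:wchi} gives $\osc_{B'}\chi_i\to0$. Since $B'$
meets $\Omega$, the claim follows.

By compactness, $W_i=\supp\pi_i$ has an open neighbourhood $U_i$ on which
$\chi_i\to1$ uniformly. These sets are disjoint because $\sum_i\chi_i=1$, and
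$\tilde\pi_i^\e(U_i)\to1$. Step~5 gives $\|\pi_i^\e-\tilde\pi_i^\e\|\to0$. By
Laplace's principle, a point of $U_i$ at which $H>\inf_{U_i}H$ cannot belong to
$W_i$. This proves~(\ref{w:supp}) and~(\ref{w:TV}).

\smallskip\noindent
\textbf{Step 7: Consequences of symmetry (statements \ref{w:L2}--\ref{w:db}).}
The projection $\Pi:=\sum_ie_i\otimes e_i$ is a contraction on every $L^p$, and
$\pi_j^\e(f-\Pi f)=0$ for all $f$. By~(\ref{w:TV}), the norm of $S_t(I-\Pi)$ on
$L^\infty$ tends to zero. Its norm on $L^1$ is at most $2$. By interpolation
and symmetry, $\|S_t-\Pi S_t\Pi\|_{L^2\to L^2}\to0$. Moreover
\begin{equation}\label{eq:db}
\langle\one_{U_i},S_t\one_{U_j}\rangle
=\gamma_\e(U_i)\bigl(P_t(i,j)+o(1)\bigr)=\gamma_\e(U_j)\bigl(P_t(j,i)+o(1)\bigr),
\end{equation}
so that $\langle e_i,S_te_j\rangle\to\sqrt{P_t(i,j)P_t(j,i)}$. All of this is
uniform on $[\delta,T]$. The limit matrices inherit the semigroup property from
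$S_t$, and their derivative at $t=0$ is $\hat Q$. This proves~(\ref{w:L2}).

On $[\delta,T]$ the last two limits in~(\ref{w:frames}) follow
from~(\ref{w:L2}) and~(\ref{w:TV}). For $t\le\delta$, both
$\|S_te_j-e_j\|_2^2$ and $\|S_t(e_j^2)-e_j^2\|_1$ are at most
\[
2-2\langle e_j,S_te_j\rangle\le2-2\langle e_j,S_\delta e_j\rangle\le C\delta+o(1),
\]
and $\delta$ is arbitrary. Finally, integrating~(\ref{w:TV}) against $\gamma_\e$
gives $\sum_i\gamma_\e(U_i)\to1$, and~(\ref{w:db}) follows from~\eqref{eq:db}.
\end{proof}

In Sections~\ref{sec:compact}--\ref{sec:recovery}, $\e$ runs through the
subsequence of Theorem~\ref{th:wells}. We put $U_0:=\Xi\setminus\bigcup_{i\ge1}U_i$.

\section{Compactness}\label{sec:compact}

A curve of bounded action may start anywhere, since sliding down into the wells
is free and takes a vanishing time. We must therefore expect an initial layer.
The layer is absent if the dissipation is bounded, because $\J_\e$ is invariant
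under time reversal.

\begin{theorem}[Compactness]\label{th:compact}
Let $\sup_\e\A_\e(\rho_\e)<\infty$, and set
$m_\e(t):=(\rho_\e(t,U_i))_{i=1}^n$. Then there exist a subsequence and
$m\in AC([0,T];\Delta)$ such that:
\begin{enumerate}
\item\label{c:unif} $m_\e\to m$ locally uniformly on $(0,T]$;
\item\label{c:TV} $\int_0^T\|\rho_\e(t)-\sum_im_i(t)\pi_i^\e\|\dd t\to0$;
\item\label{c:init} if $m_\e(0)\to m^\circ\in\Delta$, then $m(0)=m^\circ$;
\item\label{c:J} if $\sup_\e\J_\e(\rho_\e)<\infty$, then $m_\e\to m$ uniformly on
$[0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{th:wells} remains true if each $U_i$ is replaced by a smaller open
neighbourhood of $W_i$. If the $W_i$ are points, it follows that
$\rho_\e(t)\wsto\sum_im_i(t)\pi_i$ for every $t>0$, and in case~(\ref{c:J}) also
for $t=0$.
\end{remark}

\begin{proof}
Choose $v_\e$ with $\A_\e(\rho_\e,v_\e;0,T)\le\A_\e(\rho_\e)+\e$, and define
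measures on $[0,T]$ by $\alpha_\e([s,t]):=\A_\e(\rho_\e,v_\e;s,t)$. We may assume
$\alpha_\e\wsto\alpha$. All estimates come from inequality~\eqref{eq:twoA} in
Lemma~\ref{lem:two} below.

\smallskip\noindent
\textbf{Step 1: No mass outside the wells.} \emph{$\rho_\e(t,U_0)\to0$ uniformly
on $[\delta,T]$.}

Take $f=K\one_{U_0}$ and $s=t-\delta$. By Theorem~\ref{th:wells}(\ref{w:TV}),
$S_\delta\rme^f\to1$ uniformly. Hence $K\rho_\e(t,U_0)\le C+o(1)$, with $C$
independent of $K$.

\smallskip\noindent
\textbf{Step 2: Convergence of the masses (statement~\ref{c:unif}).}
Take $f=\sum_i\zeta_i\one_{U_i}$. The function $\log S_r\rme^f$ is bounded, and
on $U_i$ it converges uniformly to $\log(P_r\rme^\zeta)_i$; functions of vectors
are taken componentwise. By Step~1, uniformly for $s\ge\delta$ and
$t\ge s+\delta$,
\begin{equation}\label{eq:discA}
\tfrac12\alpha_\e([s,t])\ge\zeta\cdot m_\e(t)-m_\e(s)\cdot\log(P_{t-s}\rme^\zeta)-o(1).
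\end{equation}
Letting $\zeta$ range over $\{-K,K\}^n$ we obtain
\begin{equation}\label{eq:modulus}
K|m_\e(t)-m_\e(s)|_1\le\tfrac12\alpha_\e([s,t])+C_K(t-s)+o(1).
\end{equation}
Two times $2\delta\le s<t\le s+\delta$ can both be compared with $s-\delta$,
which gives $|m_\e(t)-m_\e(s)|_1\le(C+3C_K\delta)/K+o(1)$. Thus the $m_\e$ are
asymptotically equicontinuous on compact subsets of $(0,T]$, and a subsequence
converges locally uniformly to some $m:(0,T]\to\Delta$. In the limit,
\eqref{eq:discA} and~\eqref{eq:modulus} hold for $m$ and $\alpha$, for all
$0<s<t\le T$. For disjoint intervals $(s_k,t_k)$ this yields
\[
\sum_k|m(t_k)-m(s_k)|_1\le\frac1K\Bigl(\alpha([0,T])+C_K\sum_k(t_k-s_k)\Bigr).
\]
Since $K$ is arbitrary, $m$ extends to an absolutely continuous curve on $[0,T]$.

\smallskip\noindent
\textbf{Step 3: Local equilibrium (statement~\ref{c:TV}).}
By Jensen's inequality, the supremum over $f$ of the right-hand side
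of~\eqref{eq:twoA} is at least the relative entropy of $\rho(t)$ with respect to
$\rho(s)S_{t-s}$. Pinsker's inequality gives
\[
\|\rho_\e(t)-\rho_\e(t-\delta)S_\delta\|^2\le\alpha_\e([t-\delta,t]).
\]
By Theorem~\ref{th:wells}(\ref{w:TV}), $\rho_\e(t-\delta)S_\delta$ lies within
$o(1)$ of the span of the $\pi_i^\e$. The map
$\sigma\mapsto\sum_i\sigma(U_i)\pi_i^\e$ is a projection of norm one onto this
span, so
\[
\Bigl\|\rho_\e(t)-\sum_im_{\e,i}(t)\pi_i^\e\Bigr\|\le2\alpha_\e([t-\delta,t])^{1/2}+o(1).
\]
The integral of the right-hand side over $(\delta,T)$ is at most
$C\sqrt\delta+o(1)$. Let $\e\to0$ and then $\delta\to0$.

\smallskip\noindent
\textbf{Step 4: The initial time (statements \ref{c:init} and~\ref{c:J}).}
If $m_\e(0)\to m^\circ\in\Delta$, then $\rho_\e(0,U_0)\to0$,
and~\eqref{eq:modulus} also holds for $s=0$. Letting $\e\to0$ and $t\to0$ gives
$K|m(0)-m^\circ|_1\le C$ for every $K$. If $\J_\e(\rho_\e)$ is bounded, then the
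reversed curves $\rho_\e(T-\cdot)$ have bounded dissipation and hence bounded
action. Statement~\ref{c:unif} applied to them gives locally uniform
convergence on $[0,T)$.
\end{proof}

The next lemma concerns a fixed $\e$. Its first inequality is familiar from the
theory of large deviations~\cite{DG87,FK06}. We prove it here because neither
the potential nor the boundary is smooth.

\begin{lemma}\label{lem:two}
Let $(\rho,v)$ be admissible and let $f$ be a bounded Borel function. For all
$0\le s<t\le T$,
\begin{equation}\label{eq:twoA}
\tfrac12\A_\e(\rho,v;s,t)\ge\int f\dd\rho(t)-\int\log S_{t-s}\rme^f\dd\rho(s).
\end{equation}
For all $s<t$ outside a null set,
\begin{equation}\label{eq:twoJ}
\tfrac12\J_\e(\rho,v;s,t)\ge\int f\dd\rho(t)-\int f\dd\rho(s)
-\log\bigl\langle\rme^{-f}\sqrt{u(s)},\,S_{t-s}\bigl(\rme^f\sqrt{u(t)}\bigr)\bigr\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\e$.

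\smallskip\noindent
\textbf{Step 1: Regularization.}
Replace $(u,uv)$ by $(1-\delta)\,\eta_\delta*(u,uv)+(\delta,0)$, where
$\eta_\delta$ is a mollifier in time. The integrands of $\A$ and $\J$ are convex
in $(u,\nabla u,uv)$, so the new functionals on $(s,t)$ are bounded by the old
ones on $(s-\delta,t+\delta)$. The new densities converge in $L^1$ at every
Lebesgue point of $t\mapsto u(t)\in L^1$. Hence the two inequalities for the
regularized curves imply them for $\rho$ at all such points. For continuous $f$,
both sides of~\eqref{eq:twoA} are continuous in $s<t$, so it holds at all
times. It extends to Borel $f$ by bounded approximation in
$L^1(\rho(t)+\gamma)$.

We may thus assume that $u\ge\delta$, that $u$ is smooth in time with values in
$L^1$, and that $\nabla\sqrt u$ and $\sqrt u\,v$ are bounded in $L^2$ uniformly
in time.

\smallskip\noindent
\textbf{Step 2: Test functions.} \emph{At each time, and for all
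$w\in H^1\cap L^\infty$ with $\sqrt u\,\nabla w\in L^2$,}
\begin{equation}\label{eq:test}
\int w\,\partial_tu\dd\gamma=\int uv\cdot\nabla w\dd\gamma .
\end{equation}
This holds for smooth $w$. The extension is an argument known from the study of
Markov uniqueness, cf.~\cite{Ebe99}. Put $p=\sqrt u$, so that $p$, $w$, and $pw$
belong to $H^1$. By a partition of unity we may assume that $w$ is supported in
an interior ball or in a boundary chart. In the second case we extend $p$ and
$w$ by reflection in the Lipschitz graph. With a spatial mollifier $\eta_r$ and
$w_r=\eta_r*w$,
\[
p\nabla w_r(x)=\nabla\bigl(\eta_r*(pw)\bigr)(x)
+\int\nabla\eta_r(y)\bigl(p(x)-p(x-y)\bigr)w(x-y)\dd y .
\]
The right-hand side is bounded in $L^2(\mathrm dx)$ by
$\|\nabla(pw)\|_2+C\|w\|_\infty\|\nabla p\|_2$. So $p\nabla w_r\to p\nabla w$
weakly in $L^2$, while $w_r\to w$ boundedly and almost everywhere. This
proves~\eqref{eq:test}.

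\smallskip\noindent
\textbf{Step 3: Proof of~\eqref{eq:twoA}.}
Let $\varphi(r):=S_{t-r}\rme^f$ and $\xi:=\log\varphi$. The function $\xi$ is
bounded, and for $r<t$ the map $r\mapsto\varphi(r)$ is smooth into
$H^1\cap L^\infty$. Let $b(u):=u/(1+u/k)$. Then $w=b'(u)\xi$ is allowed
in~\eqref{eq:test}, and since $\partial_r\varphi=-L\varphi$,
\begin{align*}
\frac{\mathrm d}{\mathrm dr}\int b(u)\xi\dd\gamma
&=\int uv\cdot\nabla\bigl(b'(u)\xi\bigr)\dd\gamma+\sfa\bigl(\varphi,b(u)/\varphi\bigr)\\
&=\int\Bigl[ub'(u)\Bigl(v+\tau\frac{\nabla u}u\Bigr)\cdot\nabla\xi-\tau b(u)|\nabla\xi|^2
+\xi\,ub''(u)\,v\cdot\nabla u\Bigr]\dd\gamma .
\end{align*}
Because $(ub')^2\le ub$, the first two terms together are at most
$u|v+\tau\nabla u/u|^2/4\tau$. In the third term $v\cdot\nabla u$ is integrable,
$|ub''|\le2$, and $ub''\to0$ as $k\to\infty$. Integrating over $(s,t)$ and
letting $k\to\infty$ gives~\eqref{eq:twoA}.

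\smallskip\noindent
\textbf{Step 4: Proof of~\eqref{eq:twoJ}.}
The energy is finite by Sobolev's inequality. Take $w=\min(\log u,k)$
in~\eqref{eq:test}, integrate in time, and let $k\to\infty$. This gives
\[
\E(\rho(t))-\E(\rho(s))=\int_s^t\!\!\int v\cdot\nabla u\dd\gamma\dd r
=\A(\rho,v;s,t)-\J(\rho,v;s,t).
\]
Now apply~\eqref{eq:twoA} to $f+\frac12\min(\log u(t),k)$, let $k\to\infty$, and
subtract half of this identity. The result is
\[
\tfrac12\J(\rho,v;s,t)\ge\int f\dd\rho(t)-\int f\dd\rho(s)
-\int\log\frac{S_{t-s}\bigl(\rme^f\sqrt{u(t)}\bigr)}{\rme^f\sqrt{u(s)}}\dd\rho(s).
\]
Jensen's inequality in the last term yields~\eqref{eq:twoJ}.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{theorem}[Lower bound]\label{th:lower}
If $\rho_\e\to\rho_0$, then
\[
\A_0(\rho_0)\le\liminf_{\e\to0}\A_\e(\rho_\e)\qquad\text{and}\qquad
\J_0(\rho_0)\le\liminf_{\e\to0}\J_\e(\rho_\e).
\]
If $\J_\e(\rho_\e)$ is bounded and $m$ is the continuous curve that represents
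$\rho_0$, then also $\E_0(m(t))\le\liminf\E_\e(\rho_\e(t))$ for every
$t\in[0,T]$.
\end{theorem}

\begin{proof}
In each case we may assume that the lower limit is a finite limit. Then
Theorem~\ref{th:compact} applies, and $\rho_0=\sum_im_i\pi_i$.

For the action, divide the limit form of~\eqref{eq:discA} by $t-s$ and let
$t\downarrow s$. For almost every $s$ and all $\zeta$, the density $\alpha'$ of
the absolutely continuous part of $\alpha$ satisfies
\[
\tfrac12\alpha'(s)\ge\zeta\cdot\dot m(s)-\sum_{i,j}m_i(s)Q_{ij}\rme^{\zeta_j-\zeta_i}.
\]
Thus $M^\A(m,\dot m)\le\alpha'$, and
$\A_0(\rho_0)\le\alpha([0,T])=\lim\A_\e(\rho_\e)$.

For the dissipation, define measures $\beta_\e\wsto\beta$ from $\J_\e$ as
$\alpha_\e$ was defined from $\A_\e$. By Theorem~\ref{th:compact}(\ref{c:TV}) and
the inequality $|\sqrt a-\sqrt b|^2\le|a-b|$, along a subsequence
\[
\Bigl\|\sqrt{u_\e(t)}-\sum_i\sqrt{m_i(t)}\,e_i\Bigr\|_2\to0\qquad\text{for a.e.\ }t.
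\]
Use~\eqref{eq:twoJ} with $f=\sum_i\zeta_i\one_{U_i}$, together with
Theorem~\ref{th:wells}(\ref{w:L2}). For $s<t$ outside a null set we get
\[
\tfrac12\beta([s,t])\ge\zeta\cdot(m(t)-m(s))
-\log\sum_{i,j}\sqrt{m_i(s)m_j(t)}\,\rme^{\zeta_j-\zeta_i}\hat P_{t-s}(i,j).
\]
Since $\sum_i\sqrt{m_i(s)m_i(t)}\le1$, the argument of the logarithm is at most
\[
1+(t-s)\sum_{i,j}\hat Q_{ij}\sqrt{m_i(s)m_j(s)}\,\rme^{\zeta_j-\zeta_i}+o(t-s).
\]
Dividing by $t-s$ and letting $t\downarrow s$ gives $M^\J(m,\dot m)\le\beta'$
almost everywhere, and the second inequality follows.

Finally, Jensen's inequality gives
$\E_\e(\rho)\ge\sum_{i=0}^n\rho(U_i)\log(\rho(U_i)/\gamma_\e(U_i))$. The term
$i=0$ is at least $-\gamma_\e(U_0)$, which tends to zero. The bound on the
energy now follows from Theorem~\ref{th:compact}(\ref{c:J}).
\end{proof}

\section{The maximization problem defining $M$ and approximation}\label{sec:M}

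In this section $M$ is either $M^\A$ or $M^\J$. Let $\mathsf E$ be the set of
pairs $(i,j)$, $i\ne j$, for which $c_{ij}$ is not identically zero. With
$\mathsf u_i$ the unit vectors of $\R^n$, let
\[
\mathsf K:=\Bigl\{\sum_{(i,j)\in\mathsf E}\kappa_{ij}(\mathsf u_j-\mathsf u_i):\kappa_{ij}\ge0\Bigr\},
\]
and let $\mathsf K^\circ$ be the set of such sums with all $\kappa_{ij}>0$. The
cone $\mathsf K$ is closed, and $\mathsf K^\circ$ is open in the span of
$\mathsf K$. We call a curve $m\in C^\infty([0,T];\Delta)$ \emph{regular} if
$m_i(t)>0$ and $\dot m(t)\in\mathsf K^\circ$ for all $i$ and $t$.

\begin{theorem}\label{th:M}
The function $M$ is nonnegative, convex, and lower semicontinuous, and
$M(m,w)=+\infty$ for $w\notin\mathsf K$. Along a regular curve the supremum
in~\eqref{eq:M} is attained at a smooth function $\zeta(t)$.

If $m\in AC([0,T];\Delta)$ and $\int_0^TM(m,\dot m)\dd t<\infty$, then there are
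regular curves $m^k\to m$, uniformly on $[0,T]$, with
\[
\limsup_{k\to\infty}\int_0^TM(m^k,\dot m^k)\dd t\le\int_0^TM(m,\dot m)\dd t .
\]
\end{theorem}

\begin{proof}
The choice $\zeta=0$ shows that $M\ge0$. The $c_{ij}$ are continuous and
concave, so $M$ is a supremum of continuous convex functions. If
$w\notin\mathsf K$, there is $\zeta$ with $\zeta\cdot w>0$ and
$\zeta_j\le\zeta_i$ for all $(i,j)\in\mathsf E$. Large multiples of it give
$M(m,w)=+\infty$.

Let all $m_i>0$ and $w\in\mathsf K^\circ$. Up to a constant, the function to be
maximized is
\[
\sum_{(i,j)\in\mathsf E}\bigl[\kappa_{ij}(\zeta_j-\zeta_i)-c_{ij}(m)\rme^{\zeta_j-\zeta_i}\bigr],
\qquad\kappa_{ij},\,c_{ij}(m)>0.
\]
It depends only on the projection of $\zeta$ onto the span of $\mathsf K$. On this
span it tends to $-\infty$ at infinity and has a negative definite Hessian. So
it has a unique maximizer there, which is smooth in $(m,w)$ by the implicit
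function theorem.

For the approximation, extend $m$ by constants outside $[0,T]$ and mollify on
the scale $\delta$. Since $M(\cdot,0)$ is bounded, Jensen's inequality shows
that the integral of $M$ increases by at most $C\delta$. The derivative of the
mollified curve $m^\delta$ lies in $\mathsf K$. For small $\eta>0$ the curve
\[
\bar m(t):=\frac1n\sum_i\mathsf u_i+\eta t\sum_{(i,j)\in\mathsf E}(\mathsf u_j-\mathsf u_i)
\]
is regular, and therefore has finite cost. The curves
$(1-\delta)m^\delta+\delta\bar m$ are regular, and by convexity they have the
required properties as $\delta\to0$.
\end{proof}

\section{Recovery sequence}\label{sec:recovery}

\begin{theorem}[Recovery sequence]\label{th:recovery}
Let $\rho_0=\sum_im_i\pi_i$ with $m\in AC([0,T];\Delta)$.
\begin{enumerate}
\item If $\A_0(\rho_0)<\infty$, there are curves $\rho_\e$ with
$\A_\e(\rho_\e)\to\A_0(\rho_0)$ and
\begin{equation}\label{eq:strong}
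\sup_{t\in[0,T]}\Bigl\|\rho_\e(t)-\sum_im_i(t)\pi_i^\e\Bigr\|\to0.
\end{equation}
\item If $\J_0(\rho_0)<\infty$, there are curves $\rho_\e$ with
$\J_\e(\rho_\e)\to\J_0(\rho_0)$ and~\eqref{eq:strong}. If also
$\E_0(m(0))<\infty$, they can be chosen such that
$\E_\e(\rho_\e(t))\to\E_0(m(t))$ uniformly in $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:lower} only the upper limits of the functionals have to be
estimated. By Theorem~\ref{th:M} and a diagonal argument we may assume that $m$
is regular, with smooth maximizer $\zeta(t)$. The energies are treated in the
last step.

\smallskip\noindent
\textbf{Step 1: Factorization of the limit curve.} Define, componentwise,
\begin{align*}
&\text{for }\A:& B&:=Q,&\varphi&:=\rme^\zeta,&\psi&:=m\,\rme^{-\zeta};\\
&\text{for }\J:& B&:=\hat Q,&\varphi&:=\sqrt m\,\rme^\zeta,&\psi&:=\sqrt m\,\rme^{-\zeta}.
\end{align*}
In both cases $m_i=\varphi_i\psi_i$ and
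$\frac12M(m,\dot m)=\zeta\cdot\dot m-\psi\cdot B\varphi$. The optimality of
$\zeta$ reads $\dot m_i=\varphi_i(B^\top\psi)_i-\psi_i(B\varphi)_i$. If we define
$V_i(t)$ by the first of the equations
\begin{equation}\label{eq:ODE}
\dot\varphi_i+(B\varphi)_i=V_i\varphi_i,\qquad
\dot\psi_i=(B^\top\psi)_i-V_i\psi_i,
\end{equation}
then the second one follows. Since $\sum_i\dot m_i=0$, we have
$\psi\cdot\dot\varphi=m\cdot\dot\zeta$ in both cases. Therefore
\begin{equation}\label{eq:cost0}
\int_0^TM(m,\dot m)\dd t=2\bigl[\zeta\cdot m\bigr]_0^T-2\int_0^TV\cdot m\dd t .
\end{equation}

\smallskip\noindent
\textbf{Step 2: The curves and their cost.}
Put $V_\e:=\sum_iV_i\one_{U_i}$, and
\begin{align*}
&\text{for }\A:&\bar\varphi&:=\sum_i\varphi_i\chi_i,&\bar\psi&:=\sum_i\psi_ie_i^2;\\
&\text{for }\J:&\bar\varphi&:=\sum_i\varphi_ie_i,&\bar\psi&:=\sum_i\psi_ie_i.
\end{align*}
Let $\varphi_\e$ and $\psi_\e$ be the weak solutions of
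\begin{align*}
\partial_t\varphi_\e+L_\e\varphi_\e&=V_\e\varphi_\e,&\varphi_\e(T)&=\bar\varphi(T)+\e,\\
\partial_t\psi_\e-L_\e\psi_\e&=-V_\e\psi_\e,&\psi_\e(0)&=\bar\psi(0)+\e.
\end{align*}
They belong to $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$, and for each $\e$ they are
bounded above and away from zero. The usual product and chain rules thus
apply. Set
\[
u_\e:=\varphi_\e\psi_\e,\qquad\rho_\e:=u_\e\gamma_\e,\qquad
v_\e:=\tau_\e\nabla\log(\varphi_\e/\psi_\e).
\]
The potential cancels in
$\partial_tu_\e=\varphi_\e L_\e\psi_\e-\psi_\e L_\e\varphi_\e$, and this is the
continuity equation for $(\rho_\e,v_\e)$. In particular the total mass is
constant. By Step~3 it tends to one. As the functionals are one-homogeneous in
$\rho$, we can divide by it at the end.

Testing the two equations gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\log\varphi_\e\dd\rho_\e
&=\int\bigl(\tau_\e|\nabla\log\varphi_\e|^2+V_\e\bigr)\dd\rho_\e,\\
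\frac{\mathrm d}{\mathrm dt}\int\log\psi_\e\dd\rho_\e
&=-\int\bigl(\tau_\e|\nabla\log\psi_\e|^2+V_\e\bigr)\dd\rho_\e.
\end{align*}
The integrand in~\eqref{eq:Ae} equals $2\tau_\e|\nabla\log\varphi_\e|^2$, and the
one in~\eqref{eq:Je} equals
$\tau_\e|\nabla\log\varphi_\e|^2+\tau_\e|\nabla\log\psi_\e|^2$. Hence
\begin{align}
\A_\e(\rho_\e,v_\e;0,T)&=2\Bigl[\int\log\varphi_\e\dd\rho_\e\Bigr]_0^T
-2\int_0^T\!\!\int V_\e\dd\rho_\e\dd t,\label{eq:costA}\\
\J_\e(\rho_\e,v_\e;0,T)&=\Bigl[\int\varphi_\e\psi_\e\log\frac{\varphi_\e}{\psi_\e}\dd\gamma_\e\Bigr]_0^T
-2\int_0^T\!\!\int V_\e\dd\rho_\e\dd t.\label{eq:costJ}
\end{align}

\smallskip\noindent
\textbf{Step 3: Convergence of the factors.} \emph{Uniformly in $t\in[0,T]$, the
norm of $(\varphi_\e-\bar\varphi,\psi_\e-\bar\psi)$ tends to zero, in
$L^\infty\times L^1$ for $\A$ and in $L^2\times L^2$ for $\J$.}

We have $V_\e e_i=V_ie_i$. So Theorem~\ref{th:wells}(\ref{w:frames}) and the
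variation-of-constants formula for~\eqref{eq:ODE} give
\[
\bar\psi(t)=S_t\bar\psi(0)-\int_0^tS_{t-s}\bigl(V_\e(s)\bar\psi(s)\bigr)\dd s+o(1)
\]
in the relevant norm, uniformly in $t$. The same holds backwards in time for
$\bar\varphi$. In the case of $\A$ this needs one more remark. The difference
$V_\e\bar\varphi-\sum_iV_i\varphi_i\chi_i$ is bounded and tends to zero uniformly
on $\bigcup_{i\ge1}U_i$. By Theorem~\ref{th:wells}(\ref{w:TV}), its image under
$S_r$ tends to zero in $L^\infty$ uniformly for $r\in[\delta,T]$, and the times
$r<\delta$ contribute $O(\delta)$ to the integral. The functions $\psi_\e$ and
$\varphi_\e$ satisfy the same integral equations exactly. Since $S_t$ is a
contraction and $V_\e$ is bounded, Gronwall's lemma proves the claim.

\smallskip\noindent
\textbf{Step 4: Convergence of the cost.}
Step~3 and Theorem~\ref{th:wells}(\ref{w:supp}) imply~\eqref{eq:strong}. So the
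last terms in~\eqref{eq:costA} and~\eqref{eq:costJ} converge to the last term
in~\eqref{eq:cost0}. For $\A$, the function $\log\varphi_\e$ is uniformly bounded
and converges to $\zeta_i$ uniformly on $U_i$, so that
$\int\log\varphi_\e\dd\rho_\e\to\zeta\cdot m$.

For $\J$, the function $\Theta(a,b):=ab\log(a/b)$ extends continuously to
$[0,\infty)^2$ and is homogeneous of degree two. For each $\eta>0$ there is
therefore a $C_\eta$ with
\[
|\Theta(y)-\Theta(y')|\le\eta(|y|^2+|y'|^2)+C_\eta|y-y'|^2 .
\]
By Step~3,
$\int\Theta(\varphi_\e,\psi_\e)\dd\gamma_\e
=\int\Theta(\bar\varphi,\bar\psi)\dd\gamma_\e+o(1)=2\zeta\cdot m+o(1)$.
In both cases the cost converges to~\eqref{eq:cost0}.

\smallskip\noindent
\textbf{Step 5: The energies.}
Return to a general curve with $\J_0(\rho_0)<\infty$ and $\E_0(m(0))<\infty$, and
let $I:=\{i:g_i>0\}$. By Theorem~\ref{th:wells}(\ref{w:db}), $Q_{ij}=0$, and
hence $\hat Q_{ij}=0$, for $i\in I$ and $j\notin I$. As $m(0)$ is supported in
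$I$ and $\dot m\in\mathsf K$, the vector $m(t)$ is supported in $I$ for all $t$.
Apply Theorem~\ref{th:M} and Steps 1--4 with the generator $(Q_{ij})_{i,j\in I}$,
setting $\varphi_i=\psi_i=V_i=0$ for $i\notin I$. For $i\in I$ the $e_i$ are
bounded uniformly in $\e$. For each regular curve the same is then true of
$\varphi_\e$, $\psi_\e$, and $u_\e$, and~\eqref{eq:strong} implies uniform
convergence of the energies. Since $\E_0$ is continuous on the probability
vectors supported in $I$, the diagonal argument preserves this.
\end{proof}

\section{Computing the rates}\label{sec:rates}

We regard~\eqref{eq:F0} as a functional on $\Prob(\Xi)$, equal to $\F_0(m)$ at
$\sum_im_i\pi_i$ and to $+\infty$ elsewhere.

\begin{theorem}\label{th:fisher}
Along the subsequence of Theorem~\ref{th:wells}, $\F_\e$ Gamma-converges to
$\F_0$ for the weak convergence of measures. Under~\eqref{eq:ass}, the whole
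family $\J_\e$ Gamma-converges if and only if the whole family $\F_\e$ does.
\end{theorem}

\begin{proof}
Let $\rho_\e=f_\e^2\gamma_\e\wsto\rho$ with $f_\e\ge0$ and $\F_\e(\rho_\e)$
bounded. We may assume that $\langle f_\e,e_i\rangle\to y_i\ge0$; then
$|y|\le1$. By the spectral theorem and Theorem~\ref{th:wells}(\ref{w:L2}),
\[
\sfa_\e(f_\e,f_\e)\ge\frac{1-\langle f_\e,S_tf_\e\rangle}t
\longrightarrow\frac{1-y\cdot\hat P_ty}t .
\]
Letting $t\to0$ gives $|y|=1$ and
$\liminf\F_\e(\rho_\e)\ge-2y\cdot\hat Qy$. From $|y|=1$ we get
$\|f_\e-\sum_iy_ie_i\|_2\to0$, so that $\rho=\sum_iy_i^2\pi_i$.

Conversely, given $m\in\Delta$, let $y=\sqrt m$, $f=\sum_iy_ie_i$, and
$f_\e=S_tf$. Since $\lambda\rme^{-2t\lambda}\le(1-\rme^{-2t\lambda})/2t$, we have
\[
\limsup_{\e\to0}\sfa_\e(f_\e,f_\e)\le\frac{1-y\cdot\hat P_{2t}y}{2t},\qquad
\lim_{\e\to0}\|f_\e-f\|_2=|\hat P_ty-y|.
\]
Normalizing $f_\e$ and letting $t\to0$ slowly gives a recovery sequence.

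The functional $\F_0$ determines the $\pi_i$, as the extreme points of its
domain, and then $\hat Q$. So it determines $\J_0$. Conversely $\J_0=T\F_0$ on
constant curves. Both topologies are compact and metrizable, so each family
converges if and only if all its subsequential Gamma-limits coincide. The last
assertion follows.
\end{proof}

\begin{remark}\label{rem:source}
Let $\Xi=[-1,1]$, and let $H_\e=H$ be continuous, even, zero at $\pm1$, and
positive in between. As in~\cite{AMPSV12}, fix $k>0$ and choose $\tau_\e$ such
that the measure $\varsigma_\e:=\tau_\e^{-1}Z_\e\rme^{H/\e}\dd x$ has mass $2/k$.
Then~\eqref{eq:ass} holds, and
\[
|f(y)-f(x)|^2\le\varsigma_\e([x,y])\,\sfa_\e(f,f),
\]
with equality for $[x,y]=\Xi$ if $f'$ is proportional to $\rme^{H/\e}$. Near
$\pm1$ the measure $\varsigma_\e$ vanishes in the limit. So if $\F_\e$ is
bounded, then $\sqrt{u_\e}$ is bounded and asymptotically constant near $\pm1$,
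and we find $\F_0=2k(\sqrt{m_1}-\sqrt{m_2})^2$ on
$m_1\delta_{-1}+m_2\delta_1$. Hence $Q_{12}=Q_{21}=k$ for every subsequence, and
we recover the Gamma-convergence theorem of~\cite{AMPSV12}. The integrand
$M^\J$ is the closed form of their cell problem that was found
in~\cite{LMPR17}.
\end{remark}

We turn to Morse potentials. Let $\partial\Xi$ be smooth, and let
$H\in C^\infty(\Xi)$ have only nondegenerate critical points and a positive
outward normal derivative on $\partial\Xi$. Let
\[
H_\e=H+\e G\quad\text{with }G\in C(\Xi),\qquad
\tau_\e=\e\,\rme^{h/\e}\quad\text{with }h>0.
\]
For a local minimum $x$, and for a \emph{saddle} $z$, that is, a critical point
whose Hessian has exactly one negative eigenvalue $-a_1(z)$, put
\[
\nu_x:=\frac{\rme^{-G(x)}}{\sqrt{\det\nabla^2H(x)}},\qquad
\omega_z:=\frac{a_1(z)\,\rme^{-G(z)}}{2\pi\sqrt{|\det\nabla^2H(z)|}}.
\]
Let $\ell$ run over the values of $H$ at its local minima, and set
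$\Xi_\ell:=\{H<\ell+h\}$. Near a saddle $z$ with $H(z)=\ell+h$ the set $\Xi_\ell$
has two sides. If $f$ is locally constant on $\Xi_\ell$, we write $[f]_z$ for the
difference of its values on the two sides. For a measure $\rho$ on the local
minima, let $\mathcal C_\ell(\rho)$ be the set of locally constant functions $f$
on $\Xi_\ell$ such that
\[
f=0\ \text{ on }\{H<\ell\},\qquad
f(x)=\sqrt{\rho(\{x\})/\nu_x}\ \text{ at all local minima $x$ with }H(x)=\ell.
\]

\begin{theorem}[Morse potentials]\label{th:morse}
In this setting the whole families $\F_\e$ and $\J_\e$ Gamma-converge. The limit
$\F_0(\rho)$ is infinite unless $\rho$ is carried by the local minima, and in
that case
\begin{equation}\label{eq:morse}
\F_0(\rho)=2\sum_\ell\ \min_{f\in\mathcal C_\ell(\rho)}\
\sum_{\substack{z\ \mathrm{saddle}\\H(z)=\ell+h}}\omega_z[f]_z^2,
\qquad\min\emptyset:=+\infty.
\end{equation}
The sets $W_i$ are the sets of minimizers of $H$ in those components of the
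$\Xi_\ell$ on which $\min H=\ell$. Moreover $\pi_i$ is proportional to
$\sum_{x\in W_i}\nu_x\delta_x$, and $\hat Q$ is obtained by
comparing~\eqref{eq:morse} with~\eqref{eq:F0}.

If $n=2$, or if all $W_i$ lie at the same height, then the whole family $\A_\e$
Gamma-converges as well.
\end{theorem}

\begin{proof}
We prove~\eqref{eq:morse} along an arbitrary subsequence as in
Theorem~\ref{th:wells}. By part~(\ref{w:supp}) of that theorem, $\F_0$ is finite
only on measures carried by the local minima. For $\rho_\e=f_\e^2\gamma_\e$ put
$f_\e^\ell:=N_\e^\ell f_\e$, where
$(N_\e^\ell)^2:=Z_\e^{-1}(2\pi\e)^{d/2}\rme^{-\ell/\e}$. Then
\begin{align}
\rho_\e&=(2\pi\e)^{-d/2}(f_\e^\ell)^2\,\rme^{-(H-\ell)/\e-G}\dd x,\label{eq:mass}\\
\tau_\e|\nabla f_\e|^2\gamma_\e
&=\e(2\pi\e)^{-d/2}|\nabla f_\e^\ell|^2\,\rme^{-(H-\ell-h)/\e-G}\dd x.\label{eq:grad}
\end{align}
At a saddle $z$ we use Morse coordinates $y=(y_1,y')$ whose differential at $z$
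is an isometry, and in which
$H=H(z)-\frac12a_1y_1^2+\frac12\sum_{k\ge2}a_ky_k^2$. The computations at the
saddles are the classical ones for capacities~\cite{BEGK04}.

\smallskip\noindent
\textbf{Step 1: Lower bound.}
Let $\rho_\e\wsto\rho$ with $f_\e\ge0$ and $\F_\e(\rho_\e)$ bounded.
By~\eqref{eq:grad} and Poincar\'e's inequality there are locally constant
functions $k_\e\ge0$ on $\Xi_\ell$ such that $f_\e^\ell-k_\e$ is exponentially
small in $H^1(\mathrm dx)$ on every compact subset of
$\Xi_\ell\setminus\partial\Xi$. By~\eqref{eq:mass}, $k_\e\to0$ on each component
that meets $\{H<\ell\}$. By~\eqref{eq:mass} and Laplace's method,
$\nu_xk_\e(x)^2\to\rho(\{x\})$ at each local minimum of height $\ell$. In
particular $\mathcal C_\ell(\rho)\ne\emptyset$.

At a saddle of height $\ell+h$ consider the box $|y_1|\le r$,
$\sum_{k\ge2}a_ky_k^2\le a_1r^2/2$. Its faces $y_1=\pm r$ are compact subsets of
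$\Xi_\ell$, so the traces of $f_\e^\ell-k_\e$ on them are exponentially small in
$L^2$. By the Cauchy--Schwarz inequality,
\[
\int_{-r}^r|\partial_1f_\e^\ell|^2\rme^{a_1y_1^2/2\e}\dd y_1
\ge\sqrt{\frac{a_1}{2\pi\e}}\,\bigl(f_\e^\ell(r,y')-f_\e^\ell(-r,y')\bigr)^2.
\]
Integrating in $y'$, we see that the measure~\eqref{eq:grad} gives the box a
mass of at least $(1-\eta_r)\omega_z[k_\e]_z^2-o(1)$, where $\eta_r\to0$ as
$r\to0$. For small $r$ the boxes of all saddles are disjoint. The minimum of
$\sum_z\omega_z[k]_z^2$ over the values of $k$ on the unconstrained components
is a quadratic form in the remaining values, and so it is continuous in them.
Summing over $z$ and $\ell$, and letting $\e\to0$ and $r\to0$, gives the
inequality $\ge$ in~\eqref{eq:morse}.

\smallskip\noindent
\textbf{Step 2: Upper bound.}
For each $\ell$ take a minimizer $f\in\mathcal C_\ell(\rho)$. For small $\eta>0$,
remove from $\{H<\ell+h+\eta\}$ the discs $\{y_1=0\}$ through the saddles of
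height $\ell+h$. Different components of $\Xi_\ell$ lie in different components
of the remaining set, because only handles of index one connect
components~\cite[\S3]{Mil63}. So $f$ extends to a locally constant function on
this set.

In the slab $|y_1|<r$ at each of these saddles, with $r$ small, replace the
jump of $f$ by the continuous interpolation that is affine in
$\int_0^{y_1}\rme^{-a_1s^2/2\e}\dd s$. Then multiply by a fixed smooth function
of $H$ that equals $1$ for $H\le\ell+h+\eta/3$ and $0$ for
$H\ge\ell+h+2\eta/3$. Call the resulting Lipschitz function $\tilde f_\e^\ell$.
It vanishes on $\{H<\ell\}$. By Laplace's method, the right-hand sides
of~\eqref{eq:mass} and~\eqref{eq:grad}, evaluated at $\tilde f_\e^\ell$, converge
weakly to
\[
\sum_{H(x)=\ell}\rho(\{x\})\delta_x\qquad\text{and}\qquad
\sum_{H(z)=\ell+h}\omega_z[f]_z^2\delta_z .
\]
Put $f_\e:=\sum_\ell\tilde f_\e^\ell/N_\e^\ell$. For different $\ell$ the limit
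measures have disjoint supports, so the mixed terms in $f_\e^2\gamma_\e$ and in
$\sfa_\e(f_\e,f_\e)$ vanish by the Cauchy--Schwarz inequality. After
normalization, $f_\e^2\gamma_\e$ gives the inequality $\le$ in~\eqref{eq:morse}.

\smallskip\noindent
\textbf{Step 3: Conclusion.}
The formula does not depend on the subsequence, so Theorem~\ref{th:fisher} gives
the convergence of $\F_\e$ and $\J_\e$. The description of $W_i$ and $\pi_i$ is
read off from the domain of~\eqref{eq:morse}. If $n=2$, then $Q$ is determined
by its diagonal, which is that of $\hat Q$. If $W_i$ and $W_j$ lie at the same
height, then~\eqref{eq:db} gives $\nu(W_i)Q_{ij}=\nu(W_j)Q_{ji}$, where
$\nu(W)=\sum_{x\in W}\nu_x$. Hence
$Q_{ij}=\hat Q_{ij}\sqrt{\nu(W_j)/\nu(W_i)}$. In both cases $\A_0$ is independent
of the subsequence.
\end{proof}

\begin{remark}\label{rem:asym}
Suppose that $H$ has exactly two local minima, with $H(x_1)>H(x_2)$, and let
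$H(x_1)+h$ be the height of the mountain pass between them. Then $Q_{21}=0$ and
$Q_{12}=k:=\sum_z\omega_z/\nu_{x_1}$, summed over the saddles at that height
which join the two components. This is the Eyring--Kramers rate. With
$j=-\dot m_1$,
\[
\A_0=2\int_0^T\Bigl(j\log\frac j{km_1}-j+km_1\Bigr)\dd t\quad\text{if }j\ge0,
\qquad
\J_0=2kTm_1\quad\text{if }j\equiv0,
\]
and each functional is infinite otherwise.
\end{remark}

\section{Connections with stochastic particle systems}\label{sec:particles}

The functional $\frac12\A_\e$ has the form of the large-deviation rate for the
empirical measure of many independent diffusing particles~\cite{DG87}, and
$\frac12\A_0$ is the corresponding rate for particles that jump with generator
$Q$~\cite{FK06}. Theorem~\ref{th:wells}(\ref{w:TV}) describes the limit of a
single particle, and thereby of all solutions of~\eqref{eq:FP}. A particle that
starts at $x$ falls at once into well $i$ with probability $\chi_i(x)$, and
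then follows the chain. Theorem~\ref{th:main} says that the chain also gives
the correct cost for atypical evolutions of the population. In the recovery
sequence, such an evolution is produced by weighting each path according to
the wells that it visits.

\section{Discussion}\label{sec:discussion}

\emph{The role of linearity.} One aim of~\cite{AMPSV12} was to argue from the
gradient-flow structure alone. Our theorems concern the same functionals, on
arbitrary curves, but the proofs use the linear semigroup in an essential way.
They do not apply to nonlinear mobilities or entropies, such as those in the
one-dimensional membrane problem of Frenzel and Mielke~\cite{FM26}.

\medskip
\emph{Assumptions.} Continuity of $H$ and compactness of $\Xi$ provide a finite
covering by cells on which $H$ oscillates little compared with
$\e\log\tau_\e$. This is why finitely many states remain, however many local
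minima there are. Unbounded domains are not covered. Neither are limits with a
continuum of states, such as the reaction--diffusion systems
of~\cite{PSV10,PS23}.

\medskip
\emph{What the dissipation determines.} By Theorem~\ref{th:fisher}, the limit of
the slope alone fixes all of $\J_0$, including the cost of moving mass. In
general it does not fix $\A_0$. For Morse potentials, $\hat Q$ contains the total
rate at which a well empties into lower wells, but not the way in which this
mass is shared among them. Theorem~\ref{th:main} covers that situation, with
$\rme^{tQ}(i,j)=\lim(\delta_xS_t)(U_j)$ for $x\in W_i$. We have not computed these
shares, nor shown that they are independent of the subsequence.

\section{Comparison with related papers}\label{sec:comparison}

Peletier and Schlottke~\cite{PS22} prove Gamma-convergence of the action for an
asymmetric double well on the real line, with initial energy of order $1/\e$.
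Their limit is the functional $\A_0$ of Remark~\ref{rem:asym}. They also follow
the flux, and their domain is unbounded. Here the flux is minimized out and the
domain is bounded, as in~\cite{AMPSV12}, while the dimension, the potential,
and the size of the energy are arbitrary.

Heinze, Peletier, and Schlichting~\cite{HPS26} generalize the cell problem
of~\cite{AMPSV12} to several dimensions for a different limit, which leads to
the Dirichlet-to-Neumann evolution. They prove compactness and a lower bound
for densities that are bounded above and away from zero. Our argument bypasses
the cell problem and needs no such bounds.

Landim, Lee, and Seo~\cite{LLS} identify the limiting chains on all metastable
time scales, including the shares just mentioned. They work with Morse
potentials on $\R^d$ for which the unstable orbits of every saddle end in local
minima. Under the same hypothesis Landim, Lee, and Mariani~\cite{LLM25},
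extending~\cite{DM17}, obtain the Gamma-expansion of the Fisher information. Kim
and Seo~\cite{KS26} derive such expansions for non-reversible diffusions from
an assumed convergence of resolvents, using tilted dynamics for the recovery
sequence. These Gamma-limits concern functionals of a single measure, whereas
$\J_\e$ and $\A_\e$ are functionals of curves. Formula~\eqref{eq:morse} is a
version of the metastable part of~\cite{LLM25} on a bounded domain, without the
hypothesis on the orbits; the corresponding spectral problem for general Morse
functions was solved by Michel~\cite{Mic19}. Theorem~\ref{th:wells} is less
explicit than~\cite{LLS}, but it holds for every continuous potential.

\end{document}
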